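\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb R}

\title[The Aronson--B\'enilan estimate in the JKO scheme]{The Aronson--B\'enilan / Li--Yau estimate in the JKO scheme on convex domains and in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coudreuse proved a Monge--Amp\`ere form of the Aronson--B\'enilan estimate for the JKO scheme of $\partial_t\rho=\Delta\rho^m$, in dimension $d\le2$, on the torus and on a few rectangular domains. We extend it, with the optimal constant at each step, to all planar convex domains, and for $m\le1$ to tori and products of intervals in every dimension. On general convex domains of any dimension we obtain the sharp asymptotic constant for fast diffusion and, if the domain is bounded, for the heat equation. We also show that the unrestricted statement is false: for $d\ge3$ and $m>d/(d-2)$, no positive universal lower bound holds at any step, even on $\R^d$.
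\end{abstract}

\maketitle

\section{Introduction}

We study the time discretization by optimal transport of
\[
\partial_t\rho=\Delta\rho^m .
\]
This is the porous-medium equation for $m>1$, the heat equation for $m=1$, and the fast-diffusion equation for $m<1$. The domain $\Omega$ is a rectangular flat torus, or a closed convex subset of $\R^d$ with non-empty interior, with no-flux boundary condition. We always assume
\[
m>\max\Big(0,1-\frac2d\Big),\qquad\text{and moreover}\quad m>\frac d{d+2}\quad\text{if $\Omega$ is unbounded,}
\]
and we set $\beta=d(m-1)+2>0$.

The equation is the Wasserstein gradient flow \cite{JKO,Otto} of $\mathcal E_m[\rho]=\frac1{m-1}\int\rho^m$, or of $\mathcal E_1[\rho]=\int\rho\log\rho$. Singular parts are forbidden if $m\ge1$ and do not contribute if $m<1$. Given $\tau>0$ and $\rho_0\in\mathcal P_2(\Omega)$, the JKO scheme is
\[
\rho_{k+1}\in\argmin_{\eta\in\mathcal P_2(\Omega)}\ \mathcal E_m[\eta]+\frac1{2\tau}W_2^2(\eta,\rho_k).
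\]

The pressure is $\pi(\rho)=\frac m{m-1}\rho^{m-1}$, or $\log\rho$ if $m=1$. Along the continuous flow it obeys the inequality of Aronson--B\'enilan \cite{AB} and Li--Yau \cite{LY},
\[
\Delta\pi(\rho_t)\ge-\frac d{\beta t}.
\]
For the heat equation on the torus, a JKO version of Hamilton's matrix form of this inequality \cite{Ham} was found by Lee \cite{Lee2} and sharpened by Coudreuse \cite{C25}. Di Francesco and Matthes \cite{DM} treat a one-dimensional particle scheme for $m>1$. The closest work is that of Coudreuse \cite{C26}. To state his result, put
\[
p_k=\tau\,\pi(\rho_k),\qquad u_k=\tfrac12|x|^2+p_k
\]
(note that $p_k$ includes the factor $\tau$), and define
\[
X_1=1,\qquad F(X_{k+1})=X_k,\qquad F(X)=\frac X{(1-X)^\beta}\quad(0\le X<1).
\]
Then $u_k$ is convex for $k\ge1$, and $X_k\sim1/(\beta k)$. It is proved in \cite{C26} that
\begin{equation}\label{eq:AB}
\det(D^2u_k)^{1/d}\ge1-X_k
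\end{equation}
if $d\le2$ and $\Omega$ is the torus, a cube, a quarter-space, a half-space or $\R^d$. Other domains and higher dimensions are left open there.

\subsection{Main results}

Hessians of convex functions are understood almost everywhere. A lower bound on $\det D^2u$ in this sense is equivalent to the same bound in the Monge--Amp\`ere sense, since $\det D^2u$ is the density of the absolutely continuous part of the Monge--Amp\`ere measure. In the positive results, $\rho_0\in\mathcal P_2(\Omega)$ is arbitrary.

\begin{theorem}[Optimal estimate at every step]\label{thm:exact}
Let $\tau>0$ and $k\ge2$.
\begin{enumerate}
\item If $d=2$, then \eqref{eq:AB} holds on every convex domain.
\item If $d\ge2$, $m\le1$, and $\Omega$ is a torus or a product of intervals, bounded or not, then
\[
\det(D^2u_k)^{1/d}\ \ge\ \frac d{\Tr\,[(D^2u_k)^{-1}]}\ \ge\ 1-X_k .
\]
\end{enumerate}
Equality holds on $\{\rho_k>0\}$ when $\Omega=\R^d$ and $\rho_0$ is a Dirac mass.
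\end{theorem}

For $m=1$, part (2) is essentially contained in the matrix estimate of \cite{C25}. The new case is $m<1$.

\begin{theorem}[Convex domains in every dimension]\label{thm:convex}
Let $d\ge2$.
\begin{enumerate}
\item If $m<1$, there is a sequence $\widetilde X_k\in[0,1]$, depending only on $d$ and $m$, such that on every convex domain, for every $\tau>0$ and $k\ge1$,
\[
\det(D^2u_k)^{1/d}\ge1-\widetilde X_k,\qquad\text{and}\qquad\widetilde X_k\sim\frac1{\beta k}.
\]
\item If $m=1$ and $\Omega$ is bounded and convex, then for all $\epsilon,t_0>0$ there is $\tau_0=\tau_0(\epsilon,t_0,d,\diam\Omega)>0$ such that
\[
\det(D^2u_k)^{1/d}\ge1-\frac{1+\epsilon}{2k}\qquad\text{whenever }\tau\le\tau_0,\ k\tau\ge t_0 .
\]
\end{enumerate}
\end{theorem}

For fast diffusion, this removes both the restriction on the dimension and the restriction on the convex domain from the main theorem of \cite{C26}. The AM--GM inequality and the convexity of $u_k$ give the classical form.

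\begin{corollary}
In each case of Theorems \ref{thm:exact} and \ref{thm:convex}, given $\epsilon,t_0>0$, for $\tau$ small enough and $k\tau\ge t_0$ we have $\Delta\pi(\rho_k)\ge-(1+\epsilon)\frac d{\beta k\tau}$ in the sense of distributions.
\end{corollary}

For the porous-medium equation, the restriction on the dimension cannot be removed.

\begin{theorem}[Failure in dimension at least three]\label{thm:counter}
Let $d\ge3$, $m>\frac d{d-2}$ and $\Omega=\R^d$. For all $\tau,\epsilon>0$ and $k\ge2$, there is a finitely supported probability measure $\rho_0$ such that $\det D^2u_k\le\epsilon$ on a set of positive Lebesgue measure.
\end{theorem}

Proposition \ref{prop:pme} shows that a version with a gradient correction survives for all $m>1$. Some questions remain open for $d\ge3$. We do not decide \eqref{eq:AB} for $1<m\le d/(d-2)$. Theorem \ref{thm:counter} does not exclude the weaker bound on the Laplacian. For $m\le1$ on general convex domains, we do not obtain the exact constants $X_k$, and for $m=1$ we need $\Omega$ to be bounded.

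\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} reduces the positive results to smooth data and collects the basic identities.
\item Section \ref{sec:onestep} contains the one-step estimates.
\item Section \ref{sec:boundary} treats convex boundaries in higher dimension, through a rigidity lemma and a two-point maximum principle.
\item Section \ref{sec:proofs} proves Theorems \ref{thm:exact} and \ref{thm:convex}.
\item Section \ref{sec:counter} proves Theorem \ref{thm:counter}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The JKO scheme}\label{ss:jko}

Multiplying all densities by a constant amounts to changing $\tau$, so we allow any finite mass. We use the following facts from \cite[Chapter 7]{San} and, for $m<1$, from \cite[Section 3]{C26}. Minimizers exist. On a bounded domain, $\rho_{k+1}$ is unique and absolutely continuous, $u_{k+1}$ is convex, and $\nabla u_{k+1}$ is the optimal map from $\rho_{k+1}$ to $\rho_k$. Constant upper and lower bounds on the density are preserved.

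Conversely, suppose that $u=\frac12|x|^2+\tau\pi(\rho)$ is convex on $\R^d$. Then $\rho$ is the minimizer starting from $(\nabla u)_\#\rho$, because $-\tau\pi(\rho)$ is a Kantorovich potential and the problem is convex. It follows that the scheme on $\R^d$ starting from a Dirac mass at $z$ is
\begin{equation}\label{eq:bar}
p_k=c_k-\tfrac12X_k|x-z|^2\qquad(\text{its positive part if }m>1),
\end{equation}
with $c_k$ fixed by the mass. Indeed, $\nabla u_k$ is then a homothety of ratio $1-X_k$ on the support, and for $k\geq2$ pushing forward changes the coefficient $X_k$ into $F(X_k)=X_{k-1}$. This proves the equality statement in Theorem \ref{thm:exact}.

\subsection{Reduction to smooth data}

By the \emph{smooth setting} we mean that $\Omega$ is a torus or a smooth, bounded, uniformly convex domain, and that $\rho_0$ is smooth and positive. Each $\rho_k$ is then Lipschitz and positive. Bootstrapping with the regularity theory of \cite{Caf,Urb,CE} shows that, for $k\ge1$, $u_k$ is smooth up to the boundary, $D^2u_k\succ0$, and $\nabla u_k$ is a diffeomorphism of $\Omega$.

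\begin{lemma}[Approximation]\label{lem:approx}
Fix $k\ge1$ and $\tau$, and let $\mathcal K$ be $\{A\succeq0:\det A\ge c\}$ or $\{A\succ0:\Tr A^{-1}\le c\}$.
\begin{enumerate}
\item If $D^2u_k\in\mathcal K$ in every smooth setting with domain contained in a convex domain $\Omega$, then $D^2u_k\in\mathcal K$ a.e.\ for every initial datum on $\Omega$.
\item If $D^2u_k\in\mathcal K$ in the smooth setting on all tori, then $D^2u_k\in\mathcal K$ a.e.\ for every initial datum on a torus or a product of intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
Exhaust the interior of $\Omega$ by increasing smooth uniformly convex bodies $\Omega_N$, and approximate $\rho_0$ in $W_2$ by smooth positive densities on $\Omega_N$. By the $\Gamma$-convergence argument of \cite[Section 3.3]{C26}, the minimizers converge in $W_2$, along a subsequence, to a minimizer on $\Omega$. (For $m<1$, a competitor charging $\partial\Omega$ is approximated by its projections on $\Omega_N$.) It is also shown there that, if the limit is absolutely continuous, the potentials converge locally uniformly in the interior.

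Absolute continuity is clear for $m\ge1$. For $m<1$, let $p<0$ be the scaled pressure of a minimizer $\rho$ on $\Omega_N$. Convexity of $u$ gives
\begin{equation}\label{eq:first}
p(x)+\tfrac12|\nabla p(x)|^2\le p(\nabla u(x))\le\sup p .
\end{equation}
So $\sqrt{2|p|}$ is $1$-Lipschitz, and $\rho(y)\ge c\,(\sqrt{2|p(x)|}+|x-y|)^{-2/(1-m)}$. Integrate over the convex hull of $x$ and a fixed ball. Since $2/(1-m)>d$, this bounds $\rho(x)$ uniformly in $N$ for $x$ in a bounded set. The limit is therefore absolutely continuous. By strict convexity all minimizers have the same absolutely continuous part, so the minimizer is unique and the argument can be iterated in $k$.

The set $\mathcal K$ is closed, convex, and stable under addition of non-negative matrices. Hence the Hessians of the mollified potentials lie in $\mathcal K$. Let $N\to\infty$ and then remove the mollification. This proves (1), and (2) on tori.

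On a bounded box, extend the datum evenly to the doubled torus. The minimizer there is even, by uniqueness. The folding map is $1$-Lipschitz and plans on the box lift to the torus, so this minimizer restricts to the minimizer on the box. Unbounded products are exhausted by boxes as above.
\end{proof}

\subsection{Differentiating the Monge--Amp\`ere equation}

Until the end of Section \ref{sec:boundary} we work in the smooth setting. Put $\delta=1-m$, so that $\beta=2-d\delta$, and put $\sigma_k=\tau m\rho_k^{m-1}>0$. Thus $\sigma_k=-\delta p_k$ if $m\ne1$, and $\sigma_k=\tau$ if $m=1$.

For the step from $k$ to $k+1$, let $w=u_{k+1}^*$ be the Legendre transform, and set
\[
W=D^2w,\qquad\ell_k=\log\det W,\qquad
\phi_k(y)=\tfrac12|y|^2-w(y)=\min_x\big\{p_{k+1}(x)+\tfrac12|x-y|^2\big\}.
\]
When $k$ is fixed we write $\ell,\phi$ for $\ell_k,\phi_k$, and
\[
q=p_k,\qquad P=p_{k+1}\circ\nabla w,\qquad\sigma=\sigma_{k+1}\circ\nabla w,\qquad\xi=\nabla\phi=y-\nabla w=(\nabla p_{k+1})\circ\nabla w .
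\]
Then $\phi=P+\frac12|\xi|^2$, $\nabla P=W\xi$ and $D^2P=W-W^2+\partial_\xi W$. The Monge--Amp\`ere equation reads $q=Pe^{-\delta\ell}$ if $m\ne1$, and $q=P+\tau\ell$ if $m=1$. In both cases, differentiation gives
\begin{align}
e^{\delta\ell}\nabla q&=W\xi+\sigma\nabla\ell,\label{eq:D1}\\
e^{\delta\ell}D^2q&=W-W^2+\partial_\xi W+\sigma D^2\ell-\delta\big(W\xi\otimes\nabla\ell+\nabla\ell\otimes W\xi+\sigma\nabla\ell\otimes\nabla\ell\big).\label{eq:D2}
\end{align}

\subsection{Boundary extrema}

Let $\nu$ be the outer normal, $y\in\partial\Omega$ and $x=\nabla w(y)\in\partial\Omega$. A defining function of $\Omega$, composed with $\nabla w$, is maximal at $y$. Hence
\begin{equation}\label{eq:obl}
W\nu(x)=\chi\,\nu(y)\ \text{ with }\chi>0,\qquad\text{and so}\quad\nu(x)\cdot\nu(y)>0 .
\end{equation}
By convexity of $\Omega$,
\begin{equation}\label{eq:signs}
\xi\cdot\nu(x)\le0\le\xi\cdot\nu(y),\qquad\partial_\nu p_k\le0\quad(k\ge1).
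\end{equation}
If a smooth function $f$ is maximal at $y$, then $\nabla f(y)=c\,\nu(y)$ with $c\ge0$. Therefore:
\begin{equation}\label{eq:rule}
\text{if }\nabla f(y)\cdot\nu(y)\le0\text{ or }\nabla f(y)\cdot\nu(x)\le0,\quad\text{then }\nabla f(y)=0\text{ and }D^2f(y)\preceq0 .
\end{equation}
The Hessian inequality follows from Taylor's formula in inward directions, and then holds in all directions by symmetry and continuity.

\section{One-step improvements}\label{sec:onestep}

In this section $k\ge1$ and $Y\in(0,1]$, and $X\in(0,1)$ is defined by $F(X)=Y$.

\subsection{Planar convex domains}

\begin{proposition}\label{prop:planar}
Let $d=2$. If $\det(D^2u_k)^{1/2}\ge1-Y$, then $\det(D^2u_{k+1})^{1/2}\ge1-X$.
\end{proposition}

\begin{proof}
The Cayley--Hamilton identity $W^2=(\Tr W)W-(\det W)I$, with \eqref{eq:obl} and \eqref{eq:signs}, gives on $\partial\Omega$
\[
\chi\,W\xi\cdot\nu(y)=\xi\cdot W^2\nu(x)=\chi(\Tr W)\,\xi\cdot\nu(y)-(\det W)\,\xi\cdot\nu(x)\ge0 .
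\]
Since $\partial_\nu q\le0$, \eqref{eq:D1} yields $\partial_\nu\ell\le0$. So $\nabla\ell=0$ and $D^2\ell\preceq0$ at a maximum point of $\ell$, even on the boundary.

The rest is the interior computation of \cite{C26}. Write $\det W=\omega^2$ at this point. We may assume $\omega>1$. Tracing \eqref{eq:D2} against $W^{-1}$ gives
\[
\omega^{2-\beta}\Tr\big(W^{-1}(D^2u_k-I)\big)\le2-\Tr W .
\]
Now $\Tr(W^{-1}D^2u_k)\ge2(1-Y)/\omega$ and $\Tr W^{-1}=\omega^{-2}\Tr W$. Hence
\[
2\omega(1-\omega^{-\beta})\le(1-\omega^{-\beta})\Tr W\le2-2(1-Y)\omega^{1-\beta}.
\]
This says $F(1-1/\omega)\le Y$, that is, $1/\omega\ge1-X$.
\end{proof}

\subsection{A gradient estimate}

Maximum principles for the gradient in the JKO scheme go back to \cite{Lee1,FS}. For $m=1$, the next result is a discrete form of Hamilton's gradient estimate \cite{Ham}.

\begin{proposition}\label{prop:grad}
Let $m\le1$. Take $M=0$ if $m<1$, and any $M>\max p_k$ if $m=1$. If $|\nabla p_k|^2\le2Y(M-p_k)$, then $|\nabla p_{k+1}|^2\le2X(M-p_{k+1})$.
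\end{proposition}

\begin{proof}
Put $r=M-P>0$ and $K=\max|\xi|^2/(2r)$. By \eqref{eq:first}, $K\le1$, and we may assume $K>0$. The function
\[
f=\tfrac12|\xi|^2-Kr=\phi-(1-K)P-KM
\]
has maximum $0$. On the boundary, $\nabla f\cdot\nu(x)=\xi\cdot\nu(x)-(1-K)\chi\,\xi\cdot\nu(y)\le0$. By \eqref{eq:rule}, $\nabla f=0$ and $D^2f\preceq0$ at a maximum point. There $\xi\ne0$, so $K<1$, and with $\omega=1/(1-K)$ we get
\[
W\xi=\omega\xi,\qquad\partial_\xi W\succeq(W-I)(W-\omega I).
\]
Let $w_i$ be the eigenvalues of $W$. Since $\partial_\xi\ell=\Tr(W^{-1}\partial_\xi W)$, \eqref{eq:D1} gives
\begin{equation}\label{eq:gradkey}
e^{\delta\ell}\nabla q\cdot\xi\ge2K\omega r+\sigma\sum_i\frac{(w_i-1)(w_i-\omega)}{w_i}.
\end{equation}

Suppose $m<1$. Then $\sigma=\delta r$ and $|q|=re^{-\delta\ell}$, so the left side is at most $2r\sqrt{YK}e^{\delta\ell/2}$. Each summand is at least $K(w_i-\omega)$. As $d\delta/2<1$, the weighted AM--GM inequality gives
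\[
\sqrt{YK}\,e^{\delta\ell/2}\ge K\omega\Big(1-\frac{d\delta}2+\frac\delta2\sum_i\frac{w_i}\omega\Big)\ge K\omega^{\beta/2}e^{\delta\ell/2}.
\]

Suppose $m=1$, and put $r'=M-q=r-\tau\ell$. Each summand is at least $-K\omega\log w_i$, so the right side of \eqref{eq:gradkey} is at least $K\omega(r+r')$. The left side is at most $2\sqrt{YKrr'}\le\sqrt{YK}(r+r')$.

In both cases $Y\ge K\omega^\beta=F(K)$, so $K\le X$.
\end{proof}

By \eqref{eq:first}, the hypothesis always holds with $Y=1$. Hence
\begin{equation}\label{eq:gradFD}
|\nabla p_k|^2\le2X_k|p_k|\qquad(m<1,\ k\ge1).
\end{equation}
For $m=1$ and $\Omega$ convex, put $L_k=\max|\nabla p_k|$. Start the iteration at $j=\lceil k/2\rceil$, let $M\downarrow\max p_j$, and use $X_i\le1/i$. This gives $L_k^2\le\frac4k\osc p_j\le\frac4kL_j\diam\Omega$. Since $L_1\le\diam\Omega$, induction yields
\begin{equation}\label{eq:gradH}
|\nabla p_k|\le\frac{8\diam\Omega}k\qquad(m=1,\ k\ge1).
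\end{equation}

\subsection{A trace estimate in every dimension}

We now maximize $\Tr W$ instead of $\det W$. The idea of bounding the Laplacian of a Brenier potential when the source is only log-subharmonic is due to De Philippis and Shenfeld \cite{DPS}. For $m<1$ the terms in \eqref{eq:D2} containing $\nabla\ell$ do not vanish at the maximum. We absorb them with the gradient estimate and the following lemma.

\begin{lemma}\label{lem:alg}
Let $d\ge2$, $\lambda_i>0$, $\sum\lambda_i=d$ and $V=\sum(\lambda_i-1)^2$. If $\sum\lambda_it_i=0$, then
\[
\Big(\lambda_1^2+d-1-\frac Vd\Big)\Big(\sum_it_i\Big)^2\le dV\Big(\sum_it_i^2+\frac2{\lambda_1}\sum_{i\ge2}\lambda_it_i^2\Big).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_1=1+\zeta$ and $\theta=2\lambda/(d+\lambda)\in(0,1)$. Since $\lambda^2t_1^2\le(d-\lambda)\sum_{i\ge2}\lambda_it_i^2$, the last bracket is at least $B=t_1^2/(1-\theta)+\sum_{i\ge2}t_i^2$. For every $c$ we have $\sum t_i=\sum(1-c\lambda_i)t_i$. By Cauchy--Schwarz,
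\[
\Big(\sum_it_i\Big)^2\le B\min_c\Big[\sum_i(1-c\lambda_i)^2-\theta(1-c\lambda)^2\Big]=B\,\frac{dV-\theta(V+d\zeta^2)}{d+V-\theta\lambda^2}.
\]
It remains to show that
\[
\Xi:=dV(d+V-\theta\lambda^2)-\Big(\lambda^2+d-1-\frac Vd\Big)\big(dV-\theta(V+d\zeta^2)\big)\ge0 .
\]
Put $\eta=\frac{d-\lambda}{d-1}$ and $Z=\sum_{i\ge2}(\lambda_i-\eta)^2$, so that $V=\frac d{d-1}\zeta^2+Z$. Expanding,
\[
\Xi=\Big(d+1-\frac\theta d\Big)Z^2-\frac{\zeta\eta S}{d+\lambda}Z+\frac{2d^2\zeta^2\eta^2}{d+\lambda},\qquad S=2(d^2+3d-2)-(d-1)(d-4)\zeta .
\]
If $d=2$, then $Z=0$ and we are done. Let $d\ge3$. Since $S>0$ for $-1<\zeta\le0$, the middle term can be negative only if $\zeta>0$ and $S>0$. In that case the discriminant is non-positive provided that
\[
S^2\le8d(d^2+d-1)(d+1+\zeta).
\]
For $d=3$ this reads $(32+2\zeta)^2\le264(4+\zeta)$, which holds for $0<\zeta<2$. For $d\ge4$ it follows from $S\le2(d^2+3d-2)$ and
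\[
2d(d+1)(d^2+d-1)-(d^2+3d-2)^2=d(d-2)(d^2-5)-4>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:trace}
Let $\Omega$ be a torus, $d\ge2$ and $m\le1$. Assume $\Delta p_k\ge-dY$ and, if $m<1$, also $|\nabla p_k|^2\le2Y|p_k|$. Then $\Tr W\le d/(1-X)$.
\end{proposition}

\begin{proof}
At a maximum point of $\Tr W$, diagonalize $W=\omega\Lambda$, with $\Lambda=\operatorname{diag}(\lambda_i)$ and $\sum\lambda_i=d$. Suppose that $K:=1-1/\omega>X$, so that $Y<K\omega^\beta$. Put
\[
V=\sum_i(\lambda_i-1)^2,\qquad h=(\det\Lambda)^{\delta/2},\qquad\mathcal T=\sum_{i,j,l}\frac{w_{ijl}^2}{w_{ii}w_{jj}} .
\]
Then $\Tr(W^2-W)=\omega^2(V+dK)$ and $Ye^{\delta\ell}<K\omega^2h^2$. At the maximum, $\nabla\Tr W=0$ and $\Delta\ell=\Tr(W^{-1}D^2\Tr W)-\mathcal T\le-\mathcal T$. The trace of \eqref{eq:D2}, combined with \eqref{eq:D1}, gives
\begin{equation}\label{eq:tracekey}
dK\omega^2h^2>\omega^2(V+dK)+\sigma\mathcal T+\delta\,(W\xi+e^{\delta\ell}\nabla q)\cdot\nabla\ell .
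\end{equation}
For $m=1$ this is already a contradiction.

Let $m<1$, and put $\kappa=d\delta/2\in(0,1)$ and $g=\big(1-\frac V{d(d-1)}\big)^{1/2}$. Maclaurin's inequality gives $(\det\Lambda)^{1/d}\le g$, so
\begin{equation}\label{eq:h}
h\le g^\kappa,\qquad d(1-h^2)\ge\frac{\kappa V}{d-1}.
\end{equation}
With $t_{il}=w_{iil}/w_{ii}$ we have $\partial_l\ell=\sum_it_{il}$, $\sum_i\lambda_it_{il}=0$, and
\[
\mathcal T\ge\sum_l\Big(\sum_it_{il}^2+\frac2{\lambda_l}\sum_{i\ne l}\lambda_it_{il}^2\Big).
\]
Lemma \ref{lem:alg} gives $|\Lambda\nabla\ell|^2+(d-1)g^2|\nabla\ell|^2\le dV\mathcal T$. Also $|\nabla\ell|^2\le V\mathcal T$, because $\partial_l\ell=\sum_i(1-\lambda_i)t_{il}$. Hence
\[
|\Lambda\nabla\ell|+h|\nabla\ell|\le\Theta\sqrt{dV\mathcal T},\qquad\Theta=\sqrt{\frac d{d-1}}+\frac{g^\kappa-g}{\sqrt d}.
\]
Since $g^\kappa-g\le(1-\kappa)g^\kappa\log\frac1g\le\frac{1-\kappa}{e\kappa}$,
\begin{equation}\label{eq:Theta}
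\Theta^2\le\frac d{d-1}+\frac52(g^\kappa-g)\le\frac1{d-1}+\frac1\kappa .
\end{equation}

Write $r=|P|$, so that $\sigma=\delta r$. Proposition \ref{prop:grad} gives $|\xi|\le\sqrt{2Kr}$, and the hypothesis gives $e^{\delta\ell}|\nabla q|\le\omega h\sqrt{2Kr}$. So the last two terms of \eqref{eq:tracekey} add up to at least
\[
\delta r\mathcal T-\delta\omega\Theta\sqrt{2KrdV\mathcal T}\ge-\kappa K\omega^2V\Theta^2 .
\]
Dividing \eqref{eq:tracekey} by $K\omega^2$ and using \eqref{eq:h}, we get $\kappa V\Theta^2>V+\frac{\kappa V}{d-1}$. This contradicts \eqref{eq:Theta}.
\end{proof}

\subsection{A corrected estimate for the porous-medium equation}

The next result is not used later. It shows that the determinant can degenerate only where $|\nabla p_k|^2\gg p_k$.

\begin{proposition}\label{prop:pme}
Let $m>1$. On any bounded convex domain, for any $\rho_0$ and $k\ge2$,
\[
\det D^2u_k\ge\Big(1-\frac1k\Big)^d\Big(1+\frac{|\nabla p_k|^2}{2p_k}\Big)^{-\frac1{m-1}}\qquad\text{a.e.\ on }\{\rho_k>0\}.
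\]
\end{proposition}

\begin{proof}
Put $\gamma=d(m-1)$. In the smooth setting, write $\min\phi_k/p_k=s_k^\gamma$. Since $\phi_k\le p_{k+1}$ and mass is conserved, $0<s_k\le1$. Let $k\ge1$ and $\theta=s_k^\gamma$. By \eqref{eq:signs} and \eqref{eq:rule}, at a minimum point $y$ we have $\xi=\theta\nabla q$ and $I-W\succeq\theta(D^2u_k-I)$. Put $a=\det(W)^{-1/d}$ and $b=\det(D^2u_k)^{1/d}$. Taking traces,
\[
0<b\le f(a),\qquad f(s):=1+\frac1\theta-\frac1{\theta s}.
\]
Let $E=|\xi|^2/(2\theta q)$. The Monge--Amp\`ere equation gives $a^\gamma=P/q=\theta(1-E)$. Evaluating $\phi_{k-1}/p_{k-1}$ at $\nabla u_k(y)$ gives $s_{k-1}^\gamma\le b^\gamma(1+E/\theta)$. As $s^{-1/\theta}f(s)$ is non-decreasing on $(0,1]$,
\[
s_{k-1}^\gamma\le f(s_k)^\gamma(1-E)^{1/\theta}(1+E/\theta)\le f(s_k)^\gamma .
\]
Thus $s_{k-1}\le2-1/s_k$, and $s_k\ge k/(k+1)$ by induction. In other words,
\[
p_k(x)+\tfrac12|x-y|^2\ge(1-1/k)^\gamma p_{k-1}(y)\qquad\text{for all }x,y.
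\]
This passes to the limit, in the interior, in the approximation of Lemma \ref{lem:approx}. Take $y=\nabla u_k(x)$ and use the Monge--Amp\`ere equation, which holds a.e.\ \cite{McC}.
\end{proof}

\section{Treating the boundary in higher dimension}\label{sec:boundary}

The boundary argument of Proposition \ref{prop:planar} is specific to the plane. In higher dimension we use a two-point quantity, whose boundary terms always have the right sign. To compare it with $\ell$, we need the transport map to be close to a translation at the scale of its own displacement.

\subsection{Rigidity of almost volume-preserving maps}

Let $H_t$ be the Neumann heat semigroup of a smooth bounded convex domain, with kernel $h_t$, and write $B^\Omega_r(x)=\Omega\cap B_r(x)$. We use the following standard facts, whose constants depend only on $d$.
\begin{itemize}
\item Doubling: $|B^\Omega_{sr}(x)|\le s^d|B^\Omega_r(x)|$ for $x\in\Omega$ and $s\ge1$.
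\item Poincar\'e's inequality on convex sets \cite{AD}: $\fint_U|f-\fint_Uf|\le\diam U\fint_U|\nabla f|$.
\item Gaussian bounds \cite{LY}: $c\,e^{-C|x-y|^2/t}\le|B^\Omega_{\sqrt t}(x)|\,h_t(x,y)\le C\,e^{-c|x-y|^2/t}$.
\item The gradient bound $|\nabla H_tf|^2\le H_t|\nabla f|^2$.
\end{itemize}
By Green's formula, $\partial_tH_tf\ge H_t\Delta f$ whenever $\partial_\nu f\le0$.

The proof of the next lemma borrows from the theory of harmonic functions of linear growth \cite{CCM}, where a bounded subharmonic function forces a Hessian to be small at large scales.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\Omega_N\ni0$ be smooth convex bodies. Let $u^N=\frac12|x|^2+p^N$ be smooth and convex, with $\nabla u^N$ a diffeomorphism of $\Omega_N$, and put $\phi^N=\frac12|y|^2-(u^N)^*$. Assume that, for some $L\ge1$ and $\eta_N\to0$,
\[
|\log\det D^2u^N|\le\eta_N,\qquad|\nabla p^N(x)|\le L+\eta_N|x| .
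\]
Then, along a subsequence, $\Omega_N$ converges locally to a closed convex set $\Omega_\infty$, and there is $a\in\R^d$ with $\R a\subset\Omega_\infty$ such that
\[
\sup_{\Omega_N\cap B_M}\big(|\nabla p^N-a|+|\nabla\phi^N-a|\big)\to0\qquad\text{for every }M .
\]
\end{lemma}

The set $\Omega_\infty$ is allowed to have empty interior.

\begin{proof}
Extract a subsequence so that $\Omega_N\to\Omega_\infty$, and drop the index $N$. Put $T=\nabla u$ and $B_r^\Omega=B_r^\Omega(0)$. We have $\nabla\phi=\nabla p\circ T^{-1}$, and $\phi(y)\le p(x)+\frac12|x-y|^2$ with equality if $y=Tx$. Hence $0\le p-\phi\le C(1+\eta|x|)^2$.

\emph{Step 1: the gradient is almost constant on average.} Let $\Psi=\min(|D^2p|,|D^2p|^2)$. Apply $s-1-\log s\ge c\min(|s-1|,|s-1|^2)$ to the eigenvalues of $D^2u$ and of $D^2u^*$. This gives $\Delta p\ge c\Psi-\eta$ and $\Delta\phi\le\eta$. Since $\partial_\nu p\le0\le\partial_\nu\phi$,
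\begin{equation}\label{eq:heat}
H_tp\ge p-\eta t+c\int_0^tH_s\Psi\,ds,\qquad H_t\phi\le\phi+\eta t .
\end{equation}
Subtracting, we get $\int_0^tH_s\Psi(0)\,ds\le C$ for $t\le1/\eta$. So for each integer $i\ge2$ and large $N$, there is $t=t_{i,N}\in[i,i^2]$ with $tH_t\Psi(0)\le C/\log i$.

For $M\geq1$, the lower Gaussian bound gives $t\fint_{B^\Omega_{M\sqrt t}}\Psi\le C_M/\log i$. Hence $\sqrt t\fint_{B^\Omega_{M\sqrt t}}|D^2p|\le C_M/\sqrt{\log i}$. Let $a_{i,N}$ be the mean of $\nabla p$ on $B^\Omega_{\sqrt t}$. After extraction, $a=\lim_i\lim_Na_{i,N}$ exists. Call a quantity \emph{negligible} if its absolute value has $\lim_i\limsup_N$ equal to zero. By Poincar\'e's inequality and doubling,
\begin{equation}\label{eq:avg}
\fint_{B^\Omega_{M\sqrt t}}|\nabla p-a|\quad\text{is negligible for every }M .
\end{equation}

\emph{Step 2: the limit domain contains $\R a$.} Let $j=\lfloor M\sqrt t\rfloor$. For fixed $i$ and large $N$, the maps $T^l$ with $|l|\le j$ have Jacobian close to $1$ and send $B^\Omega_{\sqrt t}$ into $B^\Omega_{M'\sqrt t}$, where $M'=M'(M,L)$. Since
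\[
T^jx-x-ja=\sum_{l=0}^{j-1}(\nabla p-a)(T^lx),
\]
\eqref{eq:avg} shows that $t^{-1/2}\fint_{B^\Omega_{\sqrt t}}|T^jx-x-ja|$ is negligible. So for large $i$ and then large $N$, $\Omega$ contains a point within $2\sqrt t$ of $M\sqrt t\,a$. By convexity, $\operatorname{dist}(sa,\Omega_\infty)\le2s/M$ for all $s>0$. Let $M\to\infty$, and repeat with $T^{-j}$. This gives $\R a\subset\Omega_\infty$, and hence $\Omega_\infty+\R a=\Omega_\infty$.

\emph{Step 3: three estimates on $B^\Omega_M$.} First, for $z\in\Omega$ the function $|\cdot-z|^2$ has non-negative normal derivative, so $H_t|\cdot-z|^2(x)\le|x-z|^2+2dt$. Thus $v=H_t(\mathrm{id})(x)-x$ satisfies $|v|^2\le2dt$ and $-2z\cdot v\le|x|^2+2dt$. For fixed $i$, take $z\to\pm sa$ as $N\to\infty$, and then let $s\to\infty$. This shows that $a\cdot v$ is negligible, uniformly for $x\in B_M^\Omega$.

Second, let $\tilde p=p-a\cdot x$. By \eqref{eq:avg} and the upper Gaussian bound, $H_t|\nabla\tilde p|^2$ is uniformly negligible on $B_M^\Omega$. By the gradient bound, so is the oscillation of $H_t\tilde p$ there.

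Third, for $y=Tx$,
\[
(p-\phi)(y)=\tilde p(y)-\tilde p(x)+a\cdot(y-x)-\tfrac12|y-x|^2\le\tilde p(y)-\tilde p(x)+\tfrac12|a|^2 .
\]
For $y\in B^\Omega_{M'\sqrt t}$ and large $N$, the point $x$ lies in $U=B^\Omega_{3L}(y)$. The Lipschitz bound shows that $|\tilde p-\fint_U\tilde p|\ge\frac14\osc_U\tilde p$ on a homothetic copy of $U$ inside $U$, of ratio $c\osc_U\tilde p$. Hence $(\osc_U\tilde p)^{d+1}\le C\fint_U|\nabla\tilde p|$. Average in $y$, using Fubini's theorem, doubling and \eqref{eq:avg}. We find that $(p-\phi-\frac12|a|^2)_+$ has negligible mean on every $B^\Omega_{M'\sqrt t}$. So $H_t(p-\phi)\le\frac12|a|^2$ on $B_M^\Omega$, up to a negligible error.

\emph{Step 4: conclusion.} By \eqref{eq:heat},
\[
p(x)-\phi(y)\le H_t(p-\phi)(y)+H_tp(x)-H_tp(y)+2\eta t .
\]
The left side does not depend on $i$. So Step 3 gives, as $N\to\infty$ and uniformly on bounded sets,
\[
p(x)-\phi(y)\le\tfrac12|a|^2+a\cdot(x-y)+o(1).
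\]
Now let $x$ be bounded and $y=Tx=x+\xi$. By Step 2 there are $x',y'\in\Omega$ with $x'=y-a+o(1)$ and $y'=x+a+o(1)$. Then
\[
\tfrac12|\xi|^2=\phi(y)-p(x)\le p(x')-\phi(y')+|a|^2+o(1)\le a\cdot\xi-\tfrac12|a|^2+o(1).
\]
Thus $\xi=\nabla p(x)=\nabla\phi(y)$ tends to $a$.
\end{proof}

\subsection{A two-point maximum principle}

\begin{proposition}\label{prop:twopoint}
Let $m\le1$, in the smooth setting on a convex domain. Assume
\begin{equation}\label{eq:L}
|\nabla p_k|^2\le L\sigma_k/k\qquad\text{for all }k\ge k_0 .
\end{equation}
For each $\epsilon\in(0,\frac12)$ there is $k_*=k_*(\epsilon,L,d,m)$ such that
\[
\ell_k\le(1-\epsilon)^{-3}\frac d{\beta k}\qquad\text{for all }k\ge\epsilon^{-1}\max(k_0,k_*).
\]
\end{proposition}

\begin{proof}
Constants, and the symbols $O$ and $o$ as $k\to\infty$, depend only on $L,d,m$. Put $g_k=(e^{\delta\ell_k}-1)/\delta$ if $m<1$, and $g_k=\ell_k$ if $m=1$. In both cases $g_k\ge\ell_k$. The Monge--Amp\`ere equation becomes
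\begin{equation}\label{eq:R}
\phi_k-\tfrac12|\nabla\phi_k|^2=p_{k+1}\circ\nabla w=p_k-\sigma_kg_k,\qquad\sigma_{k+1}\circ\nabla w=(1+\delta g_k)\sigma_k .
\end{equation}
Let $b_k$ be the smallest number such that
\begin{equation}\label{eq:b}
\phi_k(z)+\tfrac12|y-z|^2\ge p_k(y)-b_k\sigma_k(y)\qquad\text{for all }y,z\in\Omega .
\end{equation}
Taking $z$ to be a midpoint gives
\begin{equation}\label{eq:b2}
p_{k+1}(x)+\tfrac14|x-y|^2\ge p_k(y)-b_k\sigma_k(y)\qquad\text{for all }x,y\in\Omega .
\end{equation}
Conservation of mass and the case $x=y$ show that $b_k\ge0$.

\emph{Step 1: a rough bound.} Let $k\ge k_0$ be large and $\alpha=k^{-1/2}$. By \eqref{eq:L}, $\sqrt{\sigma_k}$ is $C\alpha$-Lipschitz. So for any $y_0,y$,
\begin{equation}\label{eq:slow}
\begin{aligned}
|p_k(y)-p_k(y_0)|&\le C\alpha\,\sigma_k(y_0)+\tfrac\alpha8|y-y_0|^2,\\
\sigma_k(y)&\le2\sigma_k(y_0)+C\alpha^2|y-y_0|^2 .
\end{aligned}
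\end{equation}
Let $y$ minimize $\phi_k+\frac\alpha2|\cdot-y_0|^2$. By \eqref{eq:signs} and \eqref{eq:rule}, $W(y)\preceq(1+\alpha)I$, so $g_k(y)\le C\alpha$. Then \eqref{eq:R} and \eqref{eq:slow} give $\phi_k(y_0)\ge p_k(y_0)-C\alpha\sigma_k(y_0)$.

Next let $y$ maximize $\phi_k-\frac\alpha2|\cdot-y_0|^2$. The gradient at $y$ is $(1-\alpha)y+\alpha y_0-x$, where $x=\nabla w(y)$. If $y\in\partial\Omega$, its product with $\nu(x)$ is non-positive, so \eqref{eq:rule} applies again. Hence $\nabla\phi_k(y)=\alpha(y-y_0)$ and $g_k(y)\ge-C\alpha$. This gives $\phi_k(y_0)\le p_k(y_0)+C\alpha\sigma_k(y_0)$.

Thus $|\phi_k-p_k|\le C\alpha\sigma_k$. Since $|\nabla\phi_k|^2\le L\alpha^2(1+\delta g_k)\sigma_k$, \eqref{eq:R} and \eqref{eq:slow} yield
\begin{equation}\label{eq:rough}
|g_k|+|\ell_k|+b_k\le Ck^{-1/2}.
\end{equation}

Let $k>k_0$. Centre the coordinates at any $y_0\in\Omega$, and divide lengths by $\lambda=(\sigma_k(y_0)/k)^{1/2}$ and potentials by $\lambda^2$. By \eqref{eq:L}, \eqref{eq:R} and \eqref{eq:rough}, the rescaled $u_k$ and $u_{k+1}$ both satisfy the hypotheses of Lemma \ref{lem:rigid}, with $\eta=Ck^{-1/2}$. That lemma applies to arbitrary sequences of domains and data. So for each fixed $M$,
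\begin{equation}\label{eq:flat}
|\nabla p_k(y)-\nabla p_k(y_0)|=o(\lambda)\qquad\text{for }|y-y_0|\le M\lambda .
\end{equation}

\emph{Step 2: decay of $b_k$.} We claim that, for $k>k_0$,
\begin{equation}\label{eq:rec}
b_k\ge\frac d{\beta k}\quad\Longrightarrow\quad b_{k-1}\ge b_k+\Big(\frac\beta d-o(1)\Big)b_k^2 .
\end{equation}
Write $b=b_k$ and $\theta=1+\delta b$, so that $p_k-b\sigma_k$ and $\theta p_k$ differ by a constant. Let $(z,y)$ give equality in \eqref{eq:b}. It minimizes
\[
\Phi(z,y)=\phi_k(z)+\tfrac12|y-z|^2-\theta p_k(y).
\]
By \eqref{eq:signs}, $\Phi$ has non-negative normal derivative in each variable. So $\nabla\Phi=0$ at the minimum. Moreover, if one of the two points lies on $\partial\Omega$, strict convexity forces $y=z$. In all cases,
\[
v:=y-z=\nabla\phi_k(z)=\theta\nabla p_k(y),
\]
and the second variation in the directions $(h,sh)$, $s>0$, gives
\[
W(z)-I\preceq(1-s)^2I-\theta s^2D^2p_k(y).
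\]
Let $y'=\nabla u_k(y)$. Write $\ell,g$ for $\ell_k(z),g_k(z)$, and $\ell',g'$ for $\ell_{k-1}(y'),g_{k-1}(y')$. Since $\det D^2u_k(y)=e^{-\ell'}$, taking traces and using AM--GM gives
\begin{equation}\label{eq:second}
e^{\ell/d}-1\le(1-s)^2+\theta s^2(1-e^{-\ell'/d}).
\end{equation}

Put
\[
S=\frac{|v|^2}{\sigma_k(y)},\qquad E=\frac{p_k(z)-p_k(y)+|v|^2}{\sigma_k(y)} .
\]
Then $S=O(1/k)$, and $E=o(1/k)$ by \eqref{eq:flat}. Also $\sigma_k(z)=(1+\delta S-\delta E)\sigma_k(y)$. Equality in \eqref{eq:b}, together with \eqref{eq:R} at $z$, gives
\begin{equation}\label{eq:bg}
b=g\,(1+\delta S-\delta E)-E .
\end{equation}
Since $b\ge d/(\beta k)$, both $g$ and $\ell$ equal $b(1+o(1))$. Taking $s=1-\ell/d$ in \eqref{eq:second} and expanding, we get $\ell'\ge\ell\,(1+2\ell/d-\delta b-O(b^2))$. Hence
\begin{equation}\label{eq:gain}
g'\ge g+\Big(\frac\beta d-o(1)\Big)b^2 .
\end{equation}

Now apply \eqref{eq:b2} at step $k-1$ to the pair $(z,y')$. We have $y'-z=(1+1/\theta)v$, $p_k(y)=p_{k-1}(y')-\sigma_{k-1}(y')g'$ and $\sigma_k(y)=(1+\delta g')\sigma_{k-1}(y')$. So
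\[
b_{k-1}\ge g'+(1+\delta g')\Big[\Big(1-\frac{(1+1/\theta)^2}4\Big)S-E\Big].
\]
The square bracket equals $\delta bS-E+o(b^2)$, which is $o(b)$. In particular the right side increases with $g'$. Inserting \eqref{eq:gain} gives
\[
b_{k-1}\ge g+\delta bS-E+\Big(\frac\beta d-o(1)\Big)b^2 .
\]
By \eqref{eq:bg}, $g+\delta bS-E=b+o(b^2)$. This proves \eqref{eq:rec}.

Choose $k_*$ large and put $k_1=\max(k_0,k_*)$. By \eqref{eq:rough} and \eqref{eq:rec}, for $k>k_1$ either $1/b_k\ge\beta k/d$ or $1/b_k\ge1/b_{k-1}+(1-\epsilon)\beta/d$. By induction, $1/b_k\ge(1-\epsilon)\beta(k-k_1)/d$. Therefore
\begin{equation}\label{eq:bk}
b_k\le(1-\epsilon)^{-2}\frac d{\beta k}\qquad\text{for }k\ge k_1/\epsilon .
\end{equation}

\emph{Step 3: back to the determinant.} It remains to show that $g_k\le b_k+o(1/k)$ when \eqref{eq:bk} holds. Take any sequence of domains, data, indices $k\to\infty$ and points $y_0$ with $g_k(y_0)\ge0$. By \eqref{eq:R} and \eqref{eq:b} with $y=z=y_0$, the numbers $kg_k(y_0)$ are bounded. So we may assume $kg_k(y_0)\to\bar g$ and $kb_k\to\bar b$.

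Subtract $p_k(y_0)$ from $p_k$ and $\phi_k$, and rescale as in Step 1. By Lemma \ref{lem:rigid} and \eqref{eq:R}, they converge along a subsequence to $a\cdot y$ and $a'\cdot z+\frac12|a'|^2-\bar g$, where $\Omega_\infty$ contains the span of $a$ and $a'$. Inequality \eqref{eq:b} becomes
\[
a'\cdot z+\tfrac12|a'|^2-\bar g+\tfrac12|y-z|^2\ge a\cdot y-\bar b\qquad(y,z\in\Omega_\infty).
\]
Taking $y=z$ in that span gives $a=a'$. Taking $z=0$ and $y=a$ then gives $\bar g\le\bar b$. Enlarging $k_*$ completes the proof.
\end{proof}

\section{Proof of the positive results}\label{sec:proofs}

By Lemma \ref{lem:approx}, it suffices to work in the smooth setting.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For (1), start from $\det D^2u_1\ge0$ and iterate Proposition \ref{prop:planar}.

For (2), convexity gives $\Delta p_1\ge-d=-dX_1$. Suppose $\Delta p_k\ge-dX_k$. Proposition \ref{prop:trace} and \eqref{eq:gradFD} give $\Tr[(D^2u_{k+1})^{-1}]\le d/(1-X_{k+1})$. The inequalities between the harmonic, geometric and arithmetic means then give the determinant bound, and also $\Delta p_{k+1}\ge-dX_{k+1}$. This closes the induction.
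\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We have $\det(D^2u_{k+1})^{1/d}\ge1-\frac1d\max\ell_k$.

Let $m<1$. By \eqref{eq:gradFD}, hypothesis \eqref{eq:L} holds with $k_0=1$ and $L=\sup_k2kX_k/\delta$. Let $\widetilde X_k$ be the larger of $X_k$ and the supremum of $1-\det(D^2u_k)^{1/d}$ over all $\tau$ and all smooth settings on convex domains. It depends only on $d,m,k$, and Proposition \ref{prop:twopoint} gives $\beta k\widetilde X_k\to1$.

Let $m=1$, and take $k_0=\lfloor\epsilon t_0/(2\tau)\rfloor$. For small $\tau$, \eqref{eq:gradH} gives \eqref{eq:L} with $L=256(\diam\Omega)^2/(\epsilon t_0)$, and also $k_0\ge k_*$. Proposition \ref{prop:twopoint} then applies to all $k\ge t_0/(2\tau)$. The claim follows after shifting the index by one and renaming $\epsilon$.
\end{proof}

\section{A counterexample for the porous-medium equation}\label{sec:counter}

We prove Theorem \ref{thm:counter}. At step $k$, the front of a large Barenblatt profile sweeps up a thin chain of small ones. The chain forces a strong lateral stretching near its tip. A last profile, placed at the tip, is then spread into a very thin layer, where the pressure is small. The use of anisotropic scales is inspired by Wang's counterexamples to regularity for the Monge--Amp\`ere equation \cite{Wang}.

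Put $n=1/(m-1)$ and $N=2n+d$. The hypothesis $m>d/(d-2)$ is equivalent to
\begin{equation}\label{eq:hyp}
N<2(d-1).
\end{equation}
The rescaling $p\mapsto\lambda^2p(\cdot/\lambda)$ preserves the scheme and the values of $D^2u$, and changes the mass at will. So we may ignore the mass constraint and choose $\tau$ with $\rho=p^n$. We write $x=(x_1,x')\in\R\times\R^{d-1}$. Constants $c,C$ depend only on $d,m,k$, and subscripts show any further dependence.

\subsection{The initial datum}

Consider a finite family of disjoint open balls $B_{r_i}(z_i)$, and put
\[
q(y)=\frac{X_{k-1}}2\sum_i\big(r_i^2-|y-z_i|^2\big)_+,\qquad\mu=q^n .
\]
Then $\mu=\rho_{k-1}$ for a suitable sum $\rho_0$ of Dirac masses at the $z_i$. Indeed, the profiles \eqref{eq:bar} have disjoint positivity sets up to step $k-1$. Their sum is thus their maximum, so the potentials are convex and the converse statement of Section \ref{ss:jko} applies.

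We choose constants in this order: $A$ large, $K\ge8$ large, $\eta$ small, $\Lambda$ arbitrary, and an integer $J$ large. For $1\le j\le J$ put
\[
t_j=K^{-j},\qquad s_j=\eta^{(N-1)/2}t_j^{N/2},\qquad a_j=\eta t_js_j .
\]
The family consists of the following balls, all centred on the axis $\R e_1$.
\begin{itemize}
\item A large ball of centre $R_0e_1$ and radius $R_0-1$, where $R_0+1=2/X_k$. It lies in $\{y_1>1\}$. On its own, it would have at step $k$ the pressure $p^0=\frac{X_k}2\big((R_0+1)^2-|x-R_0e_1|^2\big)_+$, which vanishes on $\{x_1\le-1\}$.
\item For each $j$, a chain $G_j$ of $\lfloor t_j/(2a_j)\rfloor$ balls of radius $a_j$, contained in $\{t_j\le y_1\le2t_j\}$. Its mass is comparable to $t_ja_j^{N-1}=s_j^{N+1}$.
\item The ball $B=B_r(0)$, with $r=\Lambda s_J$. For large $J$ we have $r\le t_J/2$ and $r^N\le s_1^{N+1}$.
\end{itemize}

Write $\rho,p,u$ for $\rho_k,p_k,u_k$. Convexity of $u$ gives
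\begin{equation}\label{eq:par}
p(\bar x)\ge p(x)+\tfrac12|x-y|^2-\tfrac12|\bar x-y|^2\qquad\text{for }y\in\partial u(x)\text{ and all }\bar x .
\end{equation}
If we first solve the step in a large ball, \eqref{eq:par} bounds the displacement in terms of the mass. The solution, extended by zero, is therefore the solution on $\R^d$. In particular $\rho$ has compact support and $(\nabla u)_\#\rho=\mu$.

By uniqueness, $u$ is invariant under rotations about the axis. Call $x$ \emph{regular} if $p(x)>0$ and $u$ is differentiable at $x$. Then $y=\nabla u(x)\in\supp\mu$, and $y'$ is a non-negative multiple of $x'$.

We also have $p\ge p^0$. To see this, let $u^0,\rho^0,\mu^0$ correspond to the large ball alone, and let $S=\{p<p^0\}$, a bounded open set. Since $u<u^0$ in $S$ with equality on $\partial S$, we have $\partial u^0(S)\subset\partial u(S)$ \cite[Lemma 2.7]{Fig}. As $\mu$ is absolutely continuous,
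\[
\rho^0(S)\le\mu^0(\partial u^0(S))\le\mu(\partial u(S))=\rho(S),
\]
which forces $S=\emptyset$.

\subsection{The pressure along the chain}

By symmetry and convexity, $u(x)-3t_jx_1$ has a minimum point $z_j=b_je_1$ on the axis. Thus $3t_je_1\in\partial u(z_j)$.

\begin{lemma}\label{lem:chain}
For a suitable choice of the constants, with $A=A(d,m,k)$, we have $|b_j+1|\le\frac14$ and $p(z_j)\le As_j^2$ for $1\le j\le J$.
\end{lemma}

\begin{proof}
\emph{Step 1: the largest scale.} Fix $j$, and put $t=3t_j\le\frac38$, $h=b_j+1$ and $R^2=2p(z_j)+(t-b_j)^2$. By \eqref{eq:par}, $p(x)\ge\frac12(R^2-|x-te_1|^2)$. If $R\ge1+t+\varepsilon$ with $0<\varepsilon\le1$, then $p\ge c\varepsilon$ on a cylinder of height $c\varepsilon$ and radius $c\sqrt\varepsilon$ inside $\{x_1<-1\}$. This cylinder has mass at least $c\varepsilon^{(N+1)/2}$. On the other hand, $p\ge p^0$ implies
\[
\rho(\{x_1<-1\})\le\int(\mu-\mu^0)\le Cs_1^{N+1}.
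\]
So $R\le1+t+Cs_1^2$ for small $\eta$. Therefore
\[
\max\big(0,\,2h-\tfrac12h^2\big)\le p^0(z_j)\le p(z_j)\le(1+t)h-\tfrac12h^2+Cs_1^2 .
\]
Hence $|h|+p(z_j)\le Cs_1^2$. This gives the bound on every $b_j$ for small $\eta$, and the bound on $p(z_1)$ for large $A$.

\emph{Step 2: the image of $G_j$ is wide.} Assume $p(z_j)\le As_j^2$. Let $x$ be regular with $y=\nabla u(x)\in\overline{G_j}$. Monotonicity of $\partial u$ between $x$ and $z_j$ gives $x_1-b_j\le a_j|x'|/t_j\le s_j|x'|$. By \eqref{eq:par} with $\bar x=z_j$,
\[
0<p(x)\le As_j^2+(y_1-b_j)(x_1-b_j)+s_j|x'|-\tfrac12|x'|^2,\qquad y_1-b_j\in[\tfrac12,2].
\]
It follows that
\begin{equation}\label{eq:cell}
|x'|\le C_As_j,\qquad|x_1-b_j|\le C_As_j^2,\qquad p(x)\le C_As_j^2 .
\end{equation}
These points carry mass at least $cs_j^{N+1}$. Those with $|x'|\le\varrho$ carry at most $C_As_j^{2n+2}\varrho^{d-1}$. So one of them, say $\tilde x$, has $|\tilde x'|\ge c_As_j$. Put $\tilde y=\nabla u(\tilde x)$.

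\emph{Step 3: the next scale.} Let $j<J$, and write $t,s,b,z$ for $t_{j+1},s_{j+1},b_{j+1},z_{j+1}$. Fix $K$ so large that $c_As_j\ge2s$. Suppose that $p(z)>As^2$, and consider
\[
\mathcal C=\{b-2s^2<x_1<b-s^2,\ |x'|<s\}.
\]
By \eqref{eq:par} at $z$, $p\ge(A-7)s^2$ on $\mathcal C$. So for $A\ge14$,
\begin{equation}\label{eq:lower}
\rho(\mathcal C)\ge cA^ns^{N+1}.
\end{equation}

We now find where this mass comes from. Monotonicity between $\tilde x$ and $z$ gives $b-\tilde x_1\le2a_j|\tilde x'|/t_j\le C_A\eta s_j^2$, which is at most $s^2$ for small $\eta$. For small $\eta$ we also have $|\tilde x_1-b|\le1$. Since $3t-b\ge\frac34$, inequality \eqref{eq:par} at $z$ with $\bar x=\tilde x$, together with \eqref{eq:cell}, gives $\tilde x_1-b\le C_As_j^2$. So every $x\in\mathcal C$ satisfies
\[
0<\tilde x_1-x_1\le C_As_j^2,\qquad|\tilde x'|-|x'|\ge\tfrac12c_As_j .
\]
Let $x\in\mathcal C$ be regular and $y=\nabla u(x)$. Rotate $\tilde x$ about the axis so that $\tilde x'$ and $x'$ point the same way. Monotonicity then gives
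\begin{equation}\label{eq:mono}
(|y'|-|\tilde y'|)(|\tilde x'|-|x'|)\le(\tilde y_1-y_1)(\tilde x_1-x_1).
\end{equation}
There are two cases.
\begin{itemize}
\item If $y\in\overline B$, then \eqref{eq:mono} gives $|y'|\le C_At_js_j$.
\item If $y\notin\overline B$, then $|y'|\le a_j$. This follows from the shape of $\supp\mu$ if $y_1\le2t_j$, and from \eqref{eq:mono} otherwise. Monotonicity between $x$ and $z$ now gives $y_1\le3t+a_j/s$, which is less than $t_j$ for small $\eta$. So $y\in\overline{G_i}$ for some $i>j$.
\end{itemize}
Adding the masses of these two regions,
\begin{equation}\label{eq:upper}
\rho(\mathcal C)\le Cs^{N+1}+C_Ar^{2n+1}(t_js_j)^{d-1}
\le\Big(C+C_{A,K}\frac{r^{2n+1}t^{d-1}}{s^{2n+2}}\Big)s^{N+1}.
\end{equation}
The fraction is proportional to $t^{d-1-(n+1)N}$, so it is largest when $j+1=J$. There it equals
\[
\Lambda^{2n+1}\,\eta^{-(N-1)/2}\,t_J^{\,d-1-N/2}.
\]
By \eqref{eq:hyp}, this tends to zero as $J\to\infty$. For large $J$, \eqref{eq:lower} and \eqref{eq:upper} therefore give $cA^n\le C+1$. This is false if $A$ was chosen large in terms of $d,m,k$. Hence $p(z_{j+1})\le As_{j+1}^2$, and the lemma follows by induction.
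\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $0\in\partial u(x)$. Monotonicity between $x$ and $z_J$ gives $x_1\le b_J<0$, so $|x|\ge|z_J|$. By \eqref{eq:par} and Lemma \ref{lem:chain}, $p(x)\le p(z_J)\le As_J^2$.

The graph of $\partial u$ is closed and $\supp\rho$ is compact. So there is a neighbourhood $U\subset B_{r/2}(0)$ of the origin such that $p(x)\le2As_J^2$ whenever $\nabla u(x)\in U$. The regular points with $\nabla u(x)\in U$ have $\rho$-measure $\mu(U)>0$, and hence positive Lebesgue measure. On $U$ we have $q\ge cr^2=c\Lambda^2s_J^2$. At almost all of these points, the Monge--Amp\`ere equation \cite{McC} gives
\[
\det D^2u(x)=\Big(\frac{p(x)}{q(\nabla u(x))}\Big)^n\le\Big(\frac{CA}{\Lambda^2}\Big)^n .
\]
Since $A$ does not depend on $\Lambda$, this is at most $\epsilon$ for large $\Lambda$.
\end{proof}

\end{document}
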